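# Sharp density thresholds for sparse recovery from 0/1 Bernoulli measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be an $m\times n$ matrix with independent Bernoulli$(p)$ entries. For $p\le 1/2$, the best known sufficient condition for the $\ell_2$-robust nullspace property of order $s$ was $m\gtrsim (s/p)\log(en/s)$. We show that $m\gtrsim (s+\sqrt s/p)\log(en/s)$ suffices, and we determine the exact order of the threshold when $n/m$ is large. For $n\ge m^2$ we also determine, up to constants, the worst-case noise amplification of nonnegative least squares. Finally, we prove Abdalla's conjecture on the $\ell_1$ nullspace property, including its sharp constant.

## 1. Introduction

Throughout, $A\in\{0,1\}^{m\times n}$ has independent Bernoulli$(p)$ entries, $0<p<1$, $n\ge2$, and
$$\nu=p(1-p),\qquad d=\nu m .$$
We say that $A$ has the $\ell_2$-robust nullspace property $\mathrm{NSP}(s,\rho,\tau)$ if
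$$\|v_S\|_2\le \frac{\rho}{\sqrt s}\|v_{\bar S}\|_1+\tau\|Av\|_2\qquad\text{for all }v\in\mathbb R^n,\ |S|\le s .$$
Given $y=Ax+\xi$ with $x\ge0$, nonnegative least squares (NNLS) returns any minimizer $x^\sharp$ of $\|Az-y\|_2$ over $z\ge 0$. We write $\sigma_s(x)$ for the $\ell_1$ distance from $x$ to the $s$-sparse vectors.

Let $\kappa_{\rm NNLS}$ be the least $\kappa$ such that $\|x^\sharp-x\|_2\le\kappa\|\xi\|_2$ for all $s$-sparse $x\ge0$, all $\xi$ and all minimizers. It is $\infty$ if there is no such $\kappa$. Let $\kappa_{\rm opt}\le\kappa_{\rm NNLS}$ be the infimum of the same quantity over all decoders $\mathbb R^m\to\mathbb R^n$.

### 1.1 Previous results

* **Kueng and Jung [1]** proved, for $p\le1/2$, that $m\gtrsim s\log(en/s)/(\nu^3\log(1/\nu))$ gives the NSP with $\tau,\kappa_{\rm NNLS}\lesssim \nu^{-3/2}m^{-1/2}$. They asked for the correct behaviour as $p\to0$ or $p\to1$.
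* **Jeong, Li, Plan and Yılmaz [2]** obtained the NSP with $\tau\lesssim d^{-1/2}$ for $m\gtrsim (s/\nu)\log(en/s)$. To my knowledge this is the best previous result on this property.
* **Abdalla [3]** proved the weaker $\ell_1$-robust nullspace property for $m\ge C(\log n)/p$, under the restriction $p\le c/s$. He showed that $m\gtrsim s\log(en/s)+(\log n)/p$ is necessary. He conjectured [3, Conjecture 1] that for all $p\le 1/2$ it suffices to have
$$m\ge\max\{C_1s\log(en/s),\ C_2(\log n)/p\},\tag{1}$$
and that any $C_2>1$ can be taken.

### 1.2 New results

For $t>0$ put
$$L(t)=\log\Big(e+\frac nt\Big),\qquad \Psi(t)=\frac{\sqrt t\,L(t)}{\nu\log\big(1+\frac1{\nu\sqrt t}\big)} .$$
The function $\Psi$ is an increasing bijection of $(0,\infty)$ (see Section 2). Define $r$ by $\Psi(r)=m$.

**Theorem 1.** *Fix $\varepsilon>0$ and $\rho\in(0,1)$. There are $C,c>0$, depending only on $\varepsilon$ and $\rho$, with the following property. If $1\le s\le n$ and $d\ge(1+\varepsilon)\log n$, then with probability at least $1-Ce^{-cd}$ all of the following hold.*

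*(a) For all $v\in\mathbb R^n$,*
$$\|v\|_2\le C\Big(\frac{\|Av\|_2}{\sqrt d}+\frac{\|v\|_1}{\sqrt r}\Big).$$

*(b) If $m\ge C\Psi(s)$, then $A$ has $\mathrm{NSP}(s,\rho,C/\sqrt d)$.*

*(c) If $m\ge Cs\log(en/s)$, then for all $v$ and all $|S|\le s$,*
$$\|v_S\|_1\le\rho\|v_{\bar S}\|_1+C\min\Big\{\sqrt{\frac sd}\,\|Av\|_2,\ \frac{1+\sqrt{\nu s}}{d}\|Av\|_1\Big\}.$$

*(d) If $m\ge Cs\log(en/s)$, then for all $x\ge0$ and all $\xi$,*
$$\|x^\sharp-x\|_2\le C\,\frac{\sigma_s(x)}{\sqrt r}+C\sqrt{1+\frac{s+1/p}{r}}\ \frac{\|\xi\|_2}{\sqrt d}.$$
*Moreover $\kappa_{\rm opt}\le C\sqrt{(1+s/r)/d}$.*

**Theorem 2.** *There are absolute constants $C,c>0$ such that, for $n\ge C$ and $1\le s\le m\le n$, the following hold with probability at least $0.9$.*

*(i) If $d<\frac14\log n$, then $A$ has two equal columns.*

*(ii) If $m\le c\Psi(s)$, then $\mathrm{NSP}(s,\rho,\tau)$ with $\rho<1$ forces $\tau\ge c(n/m)^{1/4}/\sqrt d$. If also $n\ge Cm^2$, the property fails for every $\rho<1$ and every $\tau$.*

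*(iii) We have*
$$\kappa_{\rm opt}\ge\frac c{\sqrt d}\sqrt{1+\min\Big\{\frac sr,\frac nm\Big\}},\qquad \kappa_{\rm NNLS}\ge\frac c{\sqrt d}\sqrt{1+\min\Big\{\frac{s+1/p}r,\frac nm\Big\}} .$$

Part (i) is essentially Abdalla's observation and is included for completeness. The theorems have three main consequences.

**The nullspace threshold.** When $n/m$ is large, the NSP with $\tau=O(d^{-1/2})$ has threshold
$$m\asymp \frac{\log n}{\nu}+\frac{\sqrt s\,\log(en/s)}{\nu\log\big(1+\frac1{\nu\sqrt s}\big)} .$$
This is at most $C(s+\sqrt s/\nu)\log(en/s)$, which improves on [2] by a factor of order at least $\min\{\sqrt s,1/\nu\}$. In particular, the optimal number $m\asymp s\log(en/s)$ of measurements suffices precisely when $\nu\gtrsim s^{-1/2}$. Earlier results needed constant $\nu$.

The restricted isometry property cannot give this result: with that many rows and $s\le n/\mathrm{polylog}\,n$, it requires columns with $\Omega(m)$ nonzero entries [4].

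**The noise amplification.** Under the hypotheses of Theorem 1(d), and for $n\ge m^2$, the upper and lower bounds match:
$$\kappa_{\rm opt}\asymp\sqrt{\frac{1+s/r}{d}},\qquad \kappa_{\rm NNLS}\asymp\sqrt{\frac{1+(s+1/p)/r}{d}} .$$
So NNLS is optimal among all decoders, up to constants, exactly when $1/p\lesssim s+r$.

For example, let $s=1$, $n=m^2$ and $p=m^{-a}$ with $a\in(1/2,1)$ fixed. Then $r\asymp d^2$ and $\kappa_{\rm NNLS}/\kappa_{\rm opt}\asymp\max\{1,m^{3a/2-1}\}$. Dispensing with $\ell_1$ regularization therefore starts to cost accuracy at $p=m^{-2/3}$.

**Abdalla's conjecture.** It follows from Theorem 1(c). Section 6 gives the deduction and shows that $C_1$ must depend on $C_2$.

We do not determine the exact noise amplification when $n/m\ll(s+1/p)/r$.

### 1.3 Method and credit

We use the small-ball method [5], the collision count for expanders of Berinde et al. [6], and the positivity argument of [1].

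The main new ingredient is Lemma 7. We test $Av$ against a vector that keeps only the largest term in each row. The column carrying the $\ell$-th largest coordinate of $v$ then interacts only with the columns before it, so a union bound over $\ell$ columns suffices at that scale.

The lower bound cancels one column against an average of columns that overlap it. It is related to the tree-like vectors of Guruswami, Manohar and Mosheiff [7].

## 2. Preliminaries

We write $\mathbf e_j$ for the standard basis vectors and $v_1^*\ge v_2^*\ge\cdots$ for the sorted moduli of the entries of $v$. Put $H_k(v)=\sum_{\ell\le k}v_\ell^*$.

The derivative of $\sqrt tL(t)$ has the sign of $\frac12\log z-1+e/z$, where $z=e+n/t$. This is at least $\frac12\log2$. Hence $\Psi$ is an increasing bijection. The inequalities $x/(1+x)\le\log(1+x)\le x$ give
$$tL(t)\le\Psi(t)\le(t+\sqrt t/\nu)L(t).\tag{2}$$
For $K\ge1$, concavity of the logarithm and $L(t/K)\le(1+\log K)L(t)$ give
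$$\Psi(Kt)\le K\Psi(t),\qquad \Psi(t/K)\le\frac{1+\log K}{\sqrt K}\Psi(t).\tag{3}$$
Also $\log(en/t)\le2L(t)$ for all $t>0$, and $L(t)\le2\log(en/t)$ for $t\le n$.

From here to the end of Section 4 we assume $d\ge(1+\varepsilon)\log n$, and constants may depend on $\varepsilon$ and $\rho$. We may assume that $d$ is large, since otherwise the probability bound in Theorem 1 is empty.

**Symmetrization.** Let $M=\lfloor m/2\rfloor$ and $B_{ij}=A_{2i-1,j}-A_{2i,j}$ for $i\le M$. The entries of $B$ are independent, symmetric, $\{0,\pm1\}$-valued, and nonzero with probability $q=2\nu\le\frac12$. Moreover
$$d-1\le Mq\le d,\qquad m\le 3M,\qquad \|Bv\|_1\le\|Av\|_1,\qquad\|Bv\|_2\le\sqrt2\|Av\|_2 .$$
We write $A_j$ and $B_j$ for the columns of $A$ and $B$.

**Test vectors.** Given a linear order $\prec$ on $[n]$, obtain $B'_j$ from $B_j$ by zeroing every row in which some earlier column is nonzero. The $B_j'$ have disjoint supports. For $u\in\mathbb R^n$ put
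$$Y=\sum_hu_hB'_h,\qquad Y_j=\sum_{h\prec j}u_hB'_h,\qquad X_j=\langle Y_j,B_j\rangle .$$
Since $\langle B_h',B_j\rangle=0$ for $h\succ j$, we have
$$\langle Y,Bv\rangle=\sum_ju_jv_j\|B'_j\|_2^2+\sum_jv_jX_j,\qquad \|Y\|_2^2=\sum_ju_j^2\|B_j'\|_2^2 .\tag{4}$$

## 3. Probabilistic estimates

**Lemma 3 (degrees).** *There is $\delta=\delta(\varepsilon)\in(0,1)$ such that the following event $\mathcal D$ has probability at least $1-Ce^{-cd}$: every column of $B$ has between $\delta d$ and $8d$ nonzero entries, and every column of $A$ has between $\delta pm$ and $8pm$.*

*Proof.* Let $Z$ be binomial with mean in $[D-1,D]$. Chernoff's bounds give
$$\mathbb P(Z\ge8D)\le e^{-8D},\qquad \mathbb P(Z\le\delta D)\le\exp\big(1-(1-\delta\log(e/\delta))D\big).$$
Apply these with $D=d$ and with $D=pm\ge d$. Choose $\delta$ so that $\delta\log(e/\delta)<\varepsilon/(1+\varepsilon)$, and take a union bound using $n\le e^{d/(1+\varepsilon)}$. ∎

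Fix
$$\gamma=\delta\rho/8,\qquad\eta=e^{-3/\gamma}/8,\qquad k=\min\{n,\lfloor\eta/q\rfloor\}.$$
The value $k=0$ is allowed.

**Lemma 4 (few collisions).** *Outside an event of probability $2e^{-d}$, the event $\mathcal D$ implies the following.*

*(E1) For every order and every $\ell\le k$, the sum of $\|B'_j\|_2^2$ over the first $\ell$ indices is at least $\delta d\ell/2$.*

*(E2) For every $v$ and every $\ell\le k$, there is $Y\in\{0,\pm1\}^M$ with at most $8d\ell$ nonzero entries such that*
$$\langle Y,Bv\rangle\ge\delta dH_\ell(v)-2\gamma d\|v\|_1.$$

*Proof.* Given an order, let $c_i$ count the nonzero entries of the $i$-th column that lie in rows hit by the first $\min\{i-1,k\}$ columns.

Fix the first $\ell$ indices of the order and expose their columns one at a time. Put $c_i'=c_i$ if all earlier columns have at most $8d$ nonzero entries, and $c'_i=0$ otherwise. Given the past, $c_i'$ is binomial with mean at most $8dkq\le8\eta d$. So the conditional expectation of $e^{3c_i'/\gamma}$ is at most $\exp(8\eta de^{3/\gamma})=e^d$. Consequently
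$$\mathbb P\Big(\sum_{i\le\ell}c'_i\ge\gamma d\ell\Big)\le e^{-2d\ell}.$$
There are at most $n^\ell\le e^{d\ell}$ choices of the indices. Outside an event of probability $2e^{-d}$, we therefore have on $\mathcal D$
$$\sum_{i\le\ell}c_i\le\gamma d\ell\qquad\text{for all orders and all }\ell\le n.\tag{5}$$
If $j$ is the $i$-th index and $i\le k$, then $\|B'_j\|_2^2\ge\delta d-c_i$. This proves (E1).

For (E2), order the indices by decreasing $|v_j|$. Let $u_j=\operatorname{sign}v_j$ on the first $\ell$ indices, and $u_j=0$ elsewhere. The $i$-th index $j$ satisfies $|X_j|\le c_i$. Hence (4) gives
$$\langle Y,Bv\rangle\ge\delta dH_\ell(v)-2\sum_iv_i^*c_i.$$
Summation by parts and (5) give $\sum_iv_i^*c_i\le\gamma d\|v\|_1$. ∎

**Lemma 5 (vectors with a flat part).** *Let $\Lambda,R,t\ge1$ and $\alpha=\alpha(\Lambda)=\frac{3}{32(3+4\Lambda^2)}$. Let $E$ be the set of $z\in\mathbb R^n$ such that $\|z\|_2\le R$, $\|z\|_1\le R\sqrt t$, and for some $J\subset[n]$,*
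$$\|z_J\|_2\ge\tfrac12,\qquad\|z_J\|_\infty\le\Lambda\sqrt q.$$
*If $m\ge C(\Lambda,R)\,tL(t)$, then with probability at least $1-e^{-2\alpha^2M}$, every $z\in E$ has at least $\alpha M$ rows $i$ with $|(Bz)_i|\ge\sqrt q/8$.*

*Proof.* Fix $z\in E$. Let $W=(Bz_J)_1$ and $\sigma^2=\mathbb EW^2\ge q/4$. Then
$$\mathbb EW^4\le3\sigma^4+\Lambda^2q\sigma^2\le(3+4\Lambda^2)\sigma^4.$$
By the Paley–Zygmund inequality, $\mathbb P(|W|\ge\sigma/2)\ge6\alpha$. Since $W$ is symmetric and independent of $(Bz_{\bar J})_1$, we get $\mathbb P(|(Bz)_1|\ge\sqrt q/4)\ge3\alpha$.

Let $\phi(x)$ be $0$ for $|x|\le\sqrt q/8$, be $1$ for $|x|\ge\sqrt q/4$, and be linear in $|x|$ in between. Put
$$F=\sup_{z\in E}\sum_{i}\big[\mathbb E\phi((Bz)_i)-\phi((Bz)_i)\big].$$
Symmetrization and the contraction principle give
$$\mathbb EF\le16q^{-1/2}\,\mathbb E\sup_{z\in E}\langle h,z\rangle,\qquad h=B^T\mathbf 1.$$

For $|\lambda|\le2$ we have $\mathbb Ee^{\lambda h_j}\le e^{d(\cosh\lambda-1)}\le e^{d\lambda^2}$. Write $L=L(t)\le4d$, and take $\lambda=\sqrt{L/d}$ and $\theta=2\sqrt{dL}$. Since $x_+^2\le\lambda^{-2}e^{\lambda x}$,
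$$\mathbb E\sum_j(|h_j|-\theta)_+^2\le2n\lambda^{-2}e^{-L}\le2dt .$$
We also have
$$\langle h,z\rangle\le\theta\|z\|_1+\Big(\sum_j(|h_j|-\theta)_+^2\Big)^{1/2}\|z\|_2 .\tag{6}$$
Therefore $\mathbb EF\le64R\sqrt{dtL/q}\le\alpha M$ under the stated condition on $m$.

Changing one row of $B$ changes $F$ by at most $1$. The bounded differences inequality gives $F\le2\alpha M$ with the stated probability. On that event, $\sum_i\phi((Bz)_i)\ge\alpha M$ for all $z\in E$. ∎

**Lemma 6 (an upper bound).** *Suppose $s\le m$. Outside an event of probability $e^{-m}$, the event $\mathcal D$ implies*
$$\|Bw\|_1\le10\sqrt{dm}\,\|w\|_2+6\sqrt{dL(s)}\,\|w\|_1\qquad\text{for all }w .$$

*Proof.* Condition on a support pattern of $B$ with at most $8d$ entries per column. Fix $\chi\in\{\pm1\}^M$ and put $h=B^T\chi$. The $h_j$ are independent sums of at most $8d$ random signs, so $\mathbb Ee^{h_j^2/(32d)}\le\sqrt2$. With $\theta^2=32dL(s)$,
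$$\mathbb E\exp\frac{(|h_j|-\theta)_+^2}{32d}\le1+\sqrt2e^{-L(s)}\le e^{\sqrt2s/n}.$$
Thus $\sum_j(|h_j|-\theta)_+^2\le96dm$, except with probability $e^{\sqrt2s-3m}$. Take a union bound over $\chi$, and apply (6) to $\|Bw\|_1=\max_\chi\langle B^T\chi,w\rangle$. ∎

For the last lemma, define
$$\mathcal U=\{u\in(8\sqrt n)^{-1}\mathbb Z^n:\|u\|_2\le1\},$$
$$\psi(\lambda)=8qd(\cosh\lambda-1),\qquad I(x)=\sup_{\lambda\ge0}\big(\lambda|x|-\psi(\lambda)\big).$$
For $u\in\mathcal U$, order $[n]$ by decreasing $|u_j|$, breaking ties by index. Let $X_j(u)$ be the resulting quantity $X_j$ from Section 2.

**Lemma 7 (interference at every scale).** *Let $\zeta>0$. Outside an event of probability $e^{-\zeta^2d/2}$, the event $\mathcal D$ implies*
$$\sum_{j\in T}I(X_j(u))\le14|T|\log\frac{en}{|T|}+\zeta^2d$$
*for every nonempty $T\subset[n]$ and every $u\in\mathcal U$ supported in $T$.*

*Proof.* Fix $T$ and $u$, put $\ell=|T|$, and expose the columns in $T$ in the order determined by $u$. For $j\in T$, the vector $Y_j$ depends only on previously exposed columns, and $\|Y_j\|_\infty\le1$. Put
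$$\tilde X_j=X_j\,1\{\|Y_j\|_2^2\le8d\}.$$
On $\mathcal D$ we have $\tilde X_j=X_j$.

For $|a|\le1$ we have $\cosh(\lambda a)-1\le a^2(\cosh\lambda-1)$. So, conditionally on the past, $\mathbb Ee^{\lambda\tilde X_j}\le e^{\psi(\lambda)}$ for all real $\lambda$. Chernoff's bound gives $\mathbb P(I(\tilde X_j)\ge x)\le2e^{-x}$, and hence $\mathbb Ee^{I(\tilde X_j)/2}\le3$, again conditionally. Therefore
$$\mathbb E\exp\Big(\frac12\sum_{j\in T}I(\tilde X_j)\Big)\le3^\ell .$$

The integer vector $8\sqrt n\,u$ has $\ell_1$ norm at most $8\sqrt{n\ell}$. For a given $T$, the number of choices of $u$ is thus at most
$$2^\ell\binom{\lfloor8\sqrt{n\ell}\rfloor+\ell}{\ell}\le(18en/\ell)^\ell.$$
There are at most $(en/\ell)^\ell$ sets $T$ of size $\ell$. By Markov's inequality and $54<e^4$, the total failure probability is at most
$$e^{-\zeta^2d/2}\sum_{\ell=1}^n54^\ell(en/\ell)^{-5\ell}\le e^{-\zeta^2d/2}\sum_{\ell\ge1}e^{-\ell}\le e^{-\zeta^2d/2}.\qquad∎$$

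## 4. Proof of Theorem 1

We work on $\mathcal D$ and invoke Lemmas 4–7 a bounded number of times, with parameters that do not depend on $v$. The total failure probability is at most $Ce^{-cd}$.

### Part (a)

**Claim.** *If $t\ge1$ and $m\ge C\Psi(t)$, then $\|Bv\|_2\ge c\sqrt d$ whenever $\|v\|_2=1$ and $\|v\|_1\le\sqrt t$.*

By (3), the choice $t=c'r$ satisfies $m\ge C\Psi(t)$ for a small constant $c'$. By the Claim, every $v$ then satisfies $\|v\|_2\le\|v\|_1/\sqrt t$ or $\|v\|_2\le C\|Av\|_2/\sqrt d$. If $t<1$, the first alternative always holds. So the Claim implies (a).

To prove the Claim, let $J$ index the $k$ largest entries of $v$ in modulus.

Suppose first that $\|v_{\bar J}\|_2\ge1/2$. Then $k<n$ and $\|v_{\bar J}\|_\infty\le(k+1)^{-1/2}\le\sqrt{q/\eta}$. By (2), Lemma 5 applies with $\Lambda=\eta^{-1/2}$ and $R=1$. It gives $\|Bv\|_2\ge\sqrt{\alpha Mq}/8\ge c\sqrt d$.

Now suppose that $\|v_J\|_2\ge\sqrt3/2$. Round each coordinate of $v$ towards zero to obtain $u\in\mathcal U$. Then $u_jv_j\ge u_j^2$ and $\|u-v\|_2\le1/8$, so $\sum_{\ell\le k}(u^*_\ell)^2\ge1/2$. Form $Y$ and $X_j=X_j(u)$ in the order determined by $u$. By (4), (E1) and summation by parts,
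$$\|Y\|_2^2\ge\frac{\delta d}4,\qquad\langle Y,Bv\rangle\ge\|Y\|_2^2-\sum_j|v_j||X_j| .\tag{7}$$

Define $\bar v_j=2|u_j|$ if $u_j\ne0$, and $\bar v_j=|v_j|$ otherwise. Then $|v_j|\le\bar v_j\le2|v_j|$. Also $\bar v_h\ge\bar v_j$ whenever $h\prec j$ and $u_h\ne0$.

So a level set $T=\{j:\bar v_j>\theta\}$ contains, with each of its elements, all predecessors of that element in the support of $u$. These predecessors and their order are the same for $u$ and for $u_T$. Hence
$$X_j(u)=X_j(u_T)\qquad(j\in T).\tag{8}$$

Set
$$\zeta=\frac\delta{528},\qquad\lambda=\log\Big(1+\frac\zeta{\nu\sqrt t}\Big),\qquad\lambda_j=\max\{\lambda,\zeta\bar v_j\},\qquad\omega_j=\frac{\bar v_j}{\lambda_j}=\min\Big\{\frac{\bar v_j}\lambda,\frac1\zeta\Big\}.$$
By the definition of $I$, we have $\lambda_j|X_j|\le I(X_j)+\psi(\lambda_j)$. Thus
$$\sum_j|v_j||X_j|\le\sum_j\omega_jI(X_j)+\sum_j\bar v_j\frac{\psi(\lambda_j)}{\lambda_j}.\tag{9}$$

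*The first sum in (9).* For $0<\theta<1/\zeta$, the set $\{j:\omega_j>\theta\}$ is a level set of $\bar v$, so by (8) Lemma 7 applies to it. Integrate over $\theta$, using $|T|\log(en/|T|)\le\sum_{\ell\le|T|}\log(en/\ell)$. This gives
$$\sum_j\omega_jI(X_j)\le14\sum_\ell\omega_\ell^*\log\frac{en}\ell+\zeta d\le\frac{28}\lambda\sum_\ell v_\ell^*\log\frac{en}\ell+\zeta d .$$
We have $\log(en/\ell)\le2L(t)+\log_+(t/\ell)$ and
$$\sum_{\ell\ge1}\log_+^2(t/\ell)\le\int_0^t\log^2(t/x)\,dx=2t.$$
Hence $\sum_\ell v_\ell^*\log(en/\ell)\le4\sqrt tL(t)$. By concavity, $\lambda\ge\zeta\log(1+1/(\nu\sqrt t))$. It follows that
$$\sum_j\omega_jI(X_j)\le\frac{112\,\nu\Psi(t)}\zeta+\zeta d\le2\zeta d,$$
provided $m\ge112\Psi(t)/\zeta^2$.

*The second sum in (9).* We have $\psi(x)/x\le8qd(e^x-1)$ for $x>0$. Since $\zeta\bar v_j\le1$, we also have $e^{\lambda_j}-1\le\zeta/(\nu\sqrt t)+2\zeta\bar v_j$. Using $\|\bar v\|_1\le2\sqrt t$ and $\|\bar v\|_2\le2$, the sum is at most
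$$8qd\,(2\zeta/\nu+8\zeta)\le64\zeta d.$$

So the right side of (9) is at most $66\zeta d=\delta d/8$. By (7), $\langle Y,Bv\rangle\ge\|Y\|_2^2/2$. Therefore $\|Bv\|_2\ge\|Y\|_2/2\ge\sqrt{\delta d}/4$. ∎

### Part (b)

If $m\ge K\Psi(s)$ with $K\ge1$, then $r\ge Ks$ by (3). Part (a) gives
$$\|v_S\|_2\le\frac{C\|Av\|_2}{\sqrt d}+\frac C{\sqrt K}\Big(\|v_S\|_2+\frac{\|v_{\bar S}\|_1}{\sqrt s}\Big).$$
Choose $K$ with $C/\sqrt K\le\rho/2$ and rearrange. ∎

### Part (c)

If $H_s(v)\le\frac\rho2\|v\|_1$, then $\|v_S\|_1\le\rho\|v_{\bar S}\|_1$ for all $|S|\le s$. So assume $\|v\|_1<\frac2\rho H_s(v)$.

**Case $s\le k$.** By (E2), $\langle Y,Bv\rangle\ge\delta dH_s(v)/2$. Hence
$$H_s(v)\le\frac2{\delta d}\min\big\{\|Bv\|_1,\ \sqrt{8ds}\,\|Bv\|_2\big\},$$
which suffices.

**Case $s>k$.** Here $sq>\eta$. Write $v=f+w$, where $f$ retains the $k$ largest entries in modulus. Put
$$a=\sqrt q\,\|f\|_1,\qquad b=\|w\|_2,\qquad\Gamma=d/\sqrt q=\sqrt{dm/2}.$$
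With $K=2/(\rho\sqrt\eta)$, we have
$$H_s(v)\le\sqrt{s/\eta}\,(a+b),\qquad\|v\|_1\le K\sqrt s\,(a+b).\tag{10}$$
It is enough to prove
$$\|Bv\|_1\ge c\,\Gamma(a+b).\tag{11}$$
Indeed, (10) and (11) give
$$H_s(v)\le C\frac{\sqrt{sq}}d\|Bv\|_1\le C\sqrt{\frac sd}\,\|Bv\|_2.$$

Put $a_0=128/\delta$, and suppose first that $a\ge a_0b$. Applying (E2) to $f$ gives $\|Bf\|_1\ge\frac\delta2\Gamma a$. Lemma 6, (10) and $m\ge CsL(s)$ give
$$\|Bw\|_1\le15\Gamma b+\frac\delta8\Gamma(a+b).$$
Hence $\|Bv\|_1\ge\Gamma(\frac{3\delta}8a-16b)\ge\frac\delta4\Gamma a$, which implies (11).

Now suppose that $a<a_0b$, and rescale so that $b=1$. If $k\ge1$, then $k\ge\eta/(2q)$ and $\|w\|_\infty\le\|f\|_1/k$. If $k=0$, then $q>\eta$ and $\|w\|_\infty\le1$. In both cases
$$\|w\|_\infty\le\Lambda\sqrt q,\qquad\Lambda=2a_0/\eta.$$

Let $\alpha=\alpha(\Lambda)$ and $\Lambda_1=24a_0/\alpha$. Obtain $z$ from $v$ by deleting the entries of $f$ whose modulus exceeds $\Lambda_1\sqrt q$. There are at most $a_0/(\Lambda_1q)$ of these, so their columns hit at most $8da_0/(\Lambda_1q)\le\alpha M/2$ rows. Moreover
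$$\|z\|_2^2\le1+\Lambda_1a_0,\qquad\|z\|_1\le K(1+a_0)\sqrt s,$$
and $w$ is a coordinate restriction of $z$.

Lemma 5, with $t=s$ and a constant $R$, gives at least $\alpha M$ rows with $|(Bz)_i|\ge\sqrt q/8$. In at least $\alpha M/2$ of them, $(Bv)_i=(Bz)_i$. Thus $\|Bv\|_1\ge\alpha M\sqrt q/16\ge\alpha\Gamma/24$. Since $a+b\le a_0+1$, this proves (11). ∎

### Part (d)

Let $v=x^\sharp-x$. Minimality gives $\|Av\|_2\le2\|\xi\|_2$. Let $S$ index the $s$ largest entries of $x$, and let $v_\pm\ge0$ be the positive and negative parts of $v$. Since $x^\sharp\ge0$,
$$\|v_-\|_1\le\|v_S\|_1+\sigma_s(x).$$
On $\mathcal D$,
$$\delta\|v_+\|_1-8\|v_-\|_1\le\frac{\langle\mathbf 1,Av\rangle}{pm}\le\frac{\|Av\|_2}{p\sqrt m}\le\frac{\|Av\|_2}{\sqrt{pd}} .$$
Therefore
$$\|v\|_1\le\frac9\delta\big(\|v_S\|_1+\sigma_s(x)\big)+\frac{\|Av\|_2}{\delta\sqrt{pd}}.$$
Apply (c) with $\delta/18$ in place of $\rho$, which is legitimate because $\delta$ depends only on $\varepsilon$. This yields
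$$\|v\|_1\le C\sigma_s(x)+C\sqrt{\frac{s+1/p}d}\,\|Av\|_2 .$$
Substituting into (a) proves the NNLS bound.

For $\kappa_{\rm opt}$, apply (c) with $\rho=1/3$, and write $\tau=C\sqrt{s/d}$ for its coefficient of $\|Av\|_2$. Let $\hat x$ minimize $\|z\|_1+2\tau\|Az-y\|_2$; this is the square-root Lasso [8]. Suppose $x$ is supported on $S$ with $|S|\le s$, and let $v=\hat x-x$. Minimality gives
$$\|v_{\bar S}\|_1-\|v_S\|_1+2\tau\|Av\|_2\le4\tau\|\xi\|_2.$$
By (c), $\frac23\|v_{\bar S}\|_1+\tau\|Av\|_2\le4\tau\|\xi\|_2$. Hence $\|Av\|_2\le4\|\xi\|_2$ and $\|v\|_1\le12\tau\|\xi\|_2$. Part (a) finishes the proof. ∎

## 5. Proof of Theorem 2

In this section all constants are absolute and $n$ is large.

Suppose $d<\frac14\log n$, and let $\bar p=\min\{p,1-p\}\le2\nu$. A column equals the more likely constant vector with probability
$$(1-\bar p)^m\ge4^{-2d}\ge n^{-0.7}.$$
So two columns coincide with probability $1-o(1)$. This proves (i). On this event the NSP fails and $\kappa_{\rm opt}=\infty$, so (ii) and (iii) also hold.

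From now on assume $d\ge\frac14\log n$. Then $\Psi(1)\le4m$. By (2) and (3),
$$r_0\le r\le m$$
for an absolute constant $r_0>0$. Put
$$t_*=\tfrac18\min\{\sqrt{rn},\ rn/m\}.$$

**Lemma 8.** *There is an absolute $c_2>0$ such that the following holds with $\beta=c_2/\sqrt r\le1$. Let $p\le1/2$, and let $t$ be an integer with $1\le t\le t_*$. With probability at least $0.99$, there are disjoint $t$-element sets $T_1,T_2\subset\{3,\dots,n\}$ such that*
$$w^{(i)}=\frac1t\mathbf 1_{T_i}-\beta\mathbf e_i\quad\text{satisfies}\quad\|Aw^{(i)}-p\mathbf 1\|_2\le C\sqrt{d/t}\qquad(i=1,2).$$

*Proof.* Put $\mu=d/\sqrt r$. The equation $\Psi(r)=m$ reads
$$L(r)=\mu\log\Big(1+\frac\mu{\nu d}\Big)=\mu\log\Big(1+\frac m{r\mu}\Big).\tag{12}$$
If $\mu<1$, the right side would be at most $\log(1+m/r)<L(r)$. Hence $\mu\ge1$.

From the columns $3,\dots,n$ form $2t$ disjoint groups of size $g+1=\lfloor(n-2)/(2t)\rfloor$. Since $t\le n/8$,
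$$g\ge\frac n{8t}\ge\max\{\sqrt{n/r},\ m/r\}.\tag{13}$$
We construct $T_1$ from the first $t$ groups. The set $T_2$ is constructed in the same way from the others.

With probability $1-o(1)$, the column $A_1$ has $N\in[pm/2,2pm]\subset[d/2,4d]$ ones. Condition on such a column. Then $Np\ge\nu d/2$, and the overlaps $\langle A_1,A_j\rangle$, $j\ge3$, are independent $\mathrm{Bin}(N,p)$ variables.

**Step 1: a binomial tail bound.** For an integer $\ell=Np+a\in(Np,N]$, we claim that
$$P:=\mathbb P(\mathrm{Bin}(N,p)\ge\ell)\ge\frac14\exp\Big(-6a\log\Big(1+\frac a{Np}\Big)\Big).\tag{14}$$
An integer mean of a binomial law is also a median [9]. So $\mathrm{Bin}(N,\ell/N)$ gives this event probability at least $1/2$.

Let $D$ be the relative entropy of that law with respect to $\mathrm{Bin}(N,p)$. The data processing inequality gives $D\ge\frac12\log(1/P)-\log2$. On the other hand, with $b=a/N$ and $p\le 1/2$,
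$$\frac DN\le b\log\Big(1+\frac bp\Big)+\frac{b^2}{1-p}\le3b\log\Big(1+\frac bp\Big).$$
These two bounds prove (14).

**Step 2: a threshold with $a\ge c\mu$ and $gP\ge c$.** Let $c_1=\min\{1/24,\sqrt{r_0}/8\}$. In the first two cases below take $\ell=\lceil Np+c_1\mu\rceil$. Then $a\ge c_1\mu$, and $\ell\le N$ because $c_1\mu\le N/4$ and $N\ge4$.

* If $c_1\mu\ge1$, then $a\le\mu/12$. By (12) and (14), $P\ge\frac14e^{-L(r)/2}\ge\frac18\sqrt{r/n}$. By (13), $gP\ge1/8$.
* If $c_1\mu<1$ and $Np\ge1/2$, then $a<2$. By (14), $P$ is at least an absolute constant.
* If $c_1\mu<1$ and $Np<1/2$, take $\ell=1$. Then $a>1/2>c_1\mu/2$ and $P\ge Np/2\ge\nu d/4$. By (13), $gP\ge\mu^2/4\ge1/4$.

**Step 3: selection and averaging.** In each group, select the first of the first $g$ columns whose overlap with $A_1$ is at least $\ell$. If there is none, select the last column of the group. The expected overlap of the selected column is $Np+\Delta$, where
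$$\Delta\ge a\big(1-(1-P)^g\big)\ge c\mu.$$
Since $N\le4d$, we have $\Delta\ge\beta N$ for a suitable absolute $c_2$.

Using an independent coin for each group, apply this rule with probability $\beta N/\Delta$, and otherwise select the last column. The expected overlap is now exactly $(p+\beta)N$.

The selection is invariant under permutations of the rows in the support of $A_1$, and it is independent of the other rows. So the selected column $Z$ satisfies
$$\mathbb EZ=p\mathbf 1+\beta A_1,\qquad\mathbb E\|Z\|_2^2=pm+\beta N\le6d .$$
Let $T_1$ index the $t$ selected columns, which are independent given $A_1$. Then $\mathbb E\|Aw^{(1)}-p\mathbf 1\|_2^2\le6d/t$, and Markov's inequality completes the proof. The coins are harmless, because the conclusion is an event depending only on $A$. ∎

The vector $v=w^{(1)}-w^{(2)}$ has $t+1$ positive and $t+1$ negative entries. It satisfies
$$|v_1|=\beta,\qquad\|v\|_1\le4,\qquad\|Av\|_2\le C\sqrt{d/t},\qquad\sum_jv_j=0.\tag{15}$$
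Such a vector also exists with probability at least $0.99$ when $p>1/2$. To see this, apply the lemma to $\mathbf 1\mathbf 1^T-A$, which has the same $\nu$, $d$ and $r$, and use $\sum_jv_j=0$.

Since $\mathbb E\|A_1-A_2\|_2^2=2d$, we also have, with probability at least $0.99$,
$$\|A(\mathbf e_1-\mathbf e_2)\|_2\le\sqrt{200d}.\tag{16}$$
Below we use at most six events, each of failure probability at most $0.01$.

### Part (ii)

By (3), $m\le c\Psi(s)$ implies $s\ge r/c$. Taking $c$ small, we may assume that $s\ge2$ and that $\beta\sqrt s$ exceeds any prescribed constant. Note that $t_*\ge\frac18r\sqrt{n/m}$.

If $t_*<1$, then $n/m$ is bounded. Testing the NSP on $\mathbf e_1-\mathbf e_2$ with $S=\{1,2\}$ and using (16) gives the bound on $\tau$.

Otherwise take $t=\lfloor t_*\rfloor$, and test the NSP on the vector in (15) with $S=\{1\}$:
$$\beta\le\frac4{\sqrt s}+C\tau\sqrt{\frac dt}.$$
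Hence $\tau\ge c\sqrt{t/(rd)}\ge c'(n/m)^{1/4}/\sqrt d$.

Now let $n\ge Cm^2$. Then $t_*\ge m$, and we use (15) with $t=m$, so that $\|Av\|_2\le C'\sqrt\nu$.

Let $G$ have the columns $A_{2j+1}-A_{2j+2}$ for $1\le j\le n'=\lfloor n/2\rfloor-1$. Its entries are independent and centred, with variance $q=2\nu$. Since $mq\ge1$,
$$\mathbb E\|GG^T-n'q\,\mathrm{Id}\|_F^2\le n'(mq+m^2q^2)\le2n'm^2q^2 .$$
So $GG^T\succeq\frac12n'q\,\mathrm{Id}$, except with probability $8m^2/n'\le0.01$. On that event, $Gz=Av$ has a solution with
$$\|z\|_1\le\sqrt{n'}\,\|z\|_2\le\sqrt{2/q}\,\|Av\|_2\le C'.$$
The vector $v'=v-\sum_jz_j(\mathbf e_{2j+1}-\mathbf e_{2j+2})$ lies in $\ker A$. It has $|v_1'|=\beta$ and $\|v'\|_1\le4+2C'$. The NSP with $S=\{1\}$ would give $\beta\sqrt s\le4+2C'$, a contradiction. ∎

### Part (iii)

Suppose $v$ has at most $s$ positive and at most $s$ negative entries. A decoder with finite amplification maps $Av_+=Av_-+Av$ to $v_+$. Viewing $v_-$ as the signal and $Av$ as noise gives
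$$\kappa_{\rm opt}\ge\|v\|_2/\|Av\|_2.$$
In particular, (16) gives $\kappa_{\rm NNLS}\ge\kappa_{\rm opt}\ge c/\sqrt d$.

Let $\sigma\in\{s,1/p\}$, so that $\sigma\le m$. Put $\theta=\min\{\sigma,rn/m\}$. Then $\theta\le\sqrt{rn}$, and hence $\theta/8\le t_*$. We prove the lower bound $c\sqrt{\theta/(rd)}$ for $\kappa_{\rm opt}$ when $\sigma=s$, and for $\kappa_{\rm NNLS}$ when $\sigma=1/p$.

If $\theta<8$, this follows from the bound $c/\sqrt d$ and $r\ge r_0$. Otherwise take $t=\lfloor\theta/8\rfloor$.

* If $\sigma=s$, then $t+1\le s$. The vector in (15) gives $\kappa_{\rm opt}\ge c\beta\sqrt{t/d}$.
* If $\sigma=1/p$, then $p\le1/8$ and $\|p\mathbf 1\|_2^2\le2pd\le2d/t$. So $w=w^{(1)}$ satisfies $\|Aw\|_2\le C\sqrt{d/t}$. Take $x=\beta\mathbf e_1$ and $\xi=Aw$. Then $\frac1t\mathbf 1_{T_1}$ is an NNLS minimizer with zero residual, at distance at least $\beta$ from $x$. Hence $\kappa_{\rm NNLS}\ge c\beta\sqrt{t/d}$.

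Combining these bounds with $\kappa_{\rm NNLS}\ge\kappa_{\rm opt}$ proves (iii). ∎

## 6. Abdalla's conjecture

**Corollary 9.** *For every $C_2>1$ and $\rho\in(0,1)$, there are $C_1,C,c>0$ such that the following holds. If $p\le1/2$ and (1) holds, then $A$ has the $\ell_1$-robust nullspace property of Theorem 1(c) with probability at least $1-Cn^{-c}$.*

*Proof.* Choose $p_0,\varepsilon>0$ with $C_2(1-p_0)=1+\varepsilon$. If $p\le p_0$, then $d\ge(1+\varepsilon)\log n$. If $p>p_0$, then $d\ge p_0m/2\ge\frac12p_0C_1\log n$, which is at least $(1+\varepsilon)\log n$ for large $C_1$. Apply Theorem 1(c). ∎

**Remark.** No single $C_1$ works for all $C_2>1$. Given $C_1$, take $s=1$, a small fixed $p<1/(2C_1)$, and $m=\lceil C_2(\log n)/p\rceil$. Then (1) holds for large $n$.

Put $w=\lfloor mp^2/(1-2\nu)\rfloor$, $W=\binom mw$ and $\pi=p^w(1-p)^{m-w}$. The number of columns of weight $w$ is binomial with mean $nW\pi$. These columns are independent and uniform on $W$ vectors. By Stirling's formula,
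$$\frac{(nW\pi)^2}W\ge c(p)\,\frac{n^2(1-2\nu)^m}{\sqrt m}.$$
Since $\log(1-2\nu)=-2p+\frac43p^3+O(p^4)>-2p$, the right side tends to infinity when $C_2$ is close enough to $1$. By the birthday bound, $A$ then has two equal columns with probability tending to one.
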